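\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\Tr{\mathrm{Tr}}
\def\one{\mathbf 1}

\title{On the existence of $m$-ovoids in elliptic quadrics\\ and Hermitian varieties of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m$-ovoids of the polar spaces $\cQ^-(2r+1,q)$ and $\cH(2r,q^2)$ are two-character sets that generalise Segre's hemisystems. Beyond rank two, the known infinite families come from field reduction, which needs $r+1$, respectively $2r+1$, to be composite. We introduce a construction that lifts an $m$-ovoid to a larger polar space along a partition of a vector space. It gives non-trivial $m$-ovoids over every finite field in all but finitely many ranks, and the number of inequivalent examples is doubly exponential in the rank. Consequently, every finite classical polar space of rank at least $11$ has a non-trivial $m$-ovoid.
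\end{abstract}

\noindent\emph{Mathematics Subject Classification:} Primary 51E20; Secondary 51A50, 05B25.

\section{Introduction and preliminaries}

A set of points of a finite projective space is a \emph{two-character set} if it has only two intersection numbers with hyperplanes. Such sets give rise to two-weight codes and strongly regular graphs \cite{CK}. Elliptic quadrics and Hermitian varieties are the classical examples, and many further ones have been found by cutting these varieties into pieces or by reassembling the pieces. For instance, Lavrauw, Lia and Pavese \cite{LLP} obtained quasi-Hermitian surfaces by joining orbits of the group $\mathrm{PSL}(2,q^2)$ of the Hermitian Veronese curve. The same group preserves the hemisystem of Cossidente and Penttila \cite{CP}, which, read dually, cuts the quadric $\cQ^-(5,q)$ into a pair of two-character sets. This paper concerns the corresponding question in higher dimension: can an elliptic quadric, or a Hermitian variety in even projective dimension, be cut in this way at all?

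The appropriate notion is that of an \emph{$m$-ovoid} of a polar space \cite{ST,BKLP}, that is, a set of points meeting every generator in exactly $m$ points. The empty set and the set of all points are the \emph{trivial} $m$-ovoids. An $m$-ovoid of $\cQ^-(2n-1,q)$ has $m(q^n+1)$ points, and it meets every hyperplane in
\[
m(q^{n-1}+1)\quad\mbox{or}\quad m(q^{n-1}+1)-q^{n-1}
\]
points. For $n$ odd, an $m$-ovoid of $\cH(n-1,q^2)$ has $m(q^n+1)$ points and hyperplane intersection numbers $m(q^{n-2}+1)$ and $m(q^{n-2}+1)-q^{n-2}$, see \cite{BKLP}. The trivial $m$-ovoid consisting of all points gives the intersection numbers of a quasi-Hermitian variety. Throughout the paper $n$ has this meaning, so the rank is $r=n-1$ for the quadric and $r=(n-1)/2$ for the Hermitian variety.

Four of the six families of classical polar spaces are known to have non-trivial $m$-ovoids in every rank $r\ge2$, by means of hyperplane sections or field reduction. Further constructions for these families are given in \cite{FWX,CeP,PZ}, for example. The two remaining families are $\cQ^-(2r+1,q)$ and $\cH(2r,q^2)$. Segre \cite{Segre} proved that a non-trivial $m$-ovoid of $\cQ^-(5,q)$, $q$ odd, has $m=(q+1)/2$, and there is none for $q$ even \cite{BH}. In higher rank there are strong necessary conditions, namely the lower bound on $m$ of Bamberg, Kelly, Law and Penttila \cite{BKLP} and the modular equality of Gavrilyuk, Metsch and Pavese \cite{GMP}. Constructions are scarce. As recorded in \cite[Section 1]{GMP}, the known examples in $\cQ^-(2r+1,q)$, $r\ge3$, and in $\cH(2r,q^2)$ arose from Kelly's field reduction \cite{Kelly}, which applies only when $n$ is composite. The examples with an irreducible transitive group are studied in \cite{FLT}. To our knowledge, there was no field for which existence had been established in all large ranks.

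We settle the existence problem for every prime power $q$, outside a short list of ranks. By Theorem~\ref{main}, non-trivial $m$-ovoids exist
\begin{itemize}
\item in $\cQ^-(2r+1,q)$, for all $r\ge3$ with $r\notin\{4,6,10\}$;
\item in $\cH(2r,q^2)$, for $r\in\{4,7\}$ and all $r\ge10$.
\end{itemize}
The construction also gives precise information on $m$. If $e\ge2$ and $n\ge4e$, then $\cQ^-(2n-1,q)$ has a $\frac{q^{n-e}-1}{q-1}$-ovoid exactly when the modular equality of \cite{GMP} permits one, and in that case it has at least $q^{q^{n-4e}}$ of them.

As in \cite{LLP}, our sets are obtained by joining pieces, but no group is prescribed. We start from a cone over an $m$-ovoid of a smaller quadric. To it we attach one piece for each member of a partition of a vector space, and these pieces can be chosen independently of each other. The use of a cone recalls the pivoting of quasi-quadrics and quasi-Hermitian varieties \cite{DHOP,DS}. The verification is a partial Fourier transform, of the kind used for the difference sets of McFarland \cite{McF}.

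Section~\ref{SecConstruction} contains the construction and the proof of Theorem~\ref{main}. In Section~\ref{SecKnown} we count the resulting $m$-ovoids up to equivalence and compare them with the known ones. Section~\ref{SecRemarks} lists the cases that remain open.

\section{\boldmath$m$-ovoids of elliptic quadrics and Hermitian varieties}\label{SecConstruction}

Let $q$ be any prime power and let $\psi$ be a non-trivial additive character of $\F_q$. Dimensions of subspaces are vector space dimensions. We write $\one_X$ for the characteristic function of a set $X$, and $\delta$ for that of the zero vector.

\subsection{A criterion in terms of character sums}

Let $V$ be a $2n$-dimensional vector space over $\F_q$, $n\ge2$, and let $g$ be a non-degenerate elliptic quadratic form on $V$, with polar form $B$. The generators of the quadric $\cQ^-(2n-1,q)$ defined by $g$ have dimension $n-1$. For $F:V\to\mathbb C$ put
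\[
\widehat F(v)=q^{-n}\sum_{u\in V}F(u)\,\psi(B(u,v)).
\]
In particular $\widehat\delta=q^{-n}$ and $\widehat 1=q^n\delta$. The \emph{cone} of a set $\cO$ of points consists of the zero vector and all vectors representing a point of $\cO$. The following lemma restates the standard description of $m$-ovoids by hyperplane intersections.

\begin{lemma}\label{criterion}
Let $\cO$ be a set of points of $\cQ^-(2n-1,q)$ with cone $C$, and let $\mu=m(q-1)+1$. Then $\cO$ is an $m$-ovoid if and only if $F=\one_C-\mu\delta$ satisfies $\widehat F=-F$.
\end{lemma}
\begin{proof}
Assume $\widehat F=-F$ and let $\Lambda$ be a generator. The singular vectors of $\Lambda^\perp$ are those of $\Lambda$, and $F$ vanishes on non-singular vectors. Hence
\[
-\sum_{v\in\Lambda}F(v)=\sum_{v\in\Lambda}\widehat F(v)=\frac1q\sum_{u\in\Lambda^\perp}F(u)=\frac1q\sum_{u\in\Lambda}F(u).
\]
So the sum is zero. This means that $|C\cap\Lambda|=\mu$, that is, $\Lambda$ contains $m$ points of $\cO$.

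Conversely, let $\cO$ be an $m$-ovoid. By \cite[Section 2]{GMP} we have $|\cO|=m(q^n+1)$, and
\[
|P^\perp\cap\cO|=m(q^{n-1}+1)-q^{n-1}\one_\cO(P)
\]
for every point $P$ of $\PG(2n-1,q)$. If $v$ represents $P$, then
\[
q^n\widehat F(v)=1-\mu+q\,|P^\perp\cap\cO|-|\cO|=-q^n\one_\cO(P).
\]
Also $q^n\widehat F(0)=1-\mu+(q-1)|\cO|=q^n(\mu-1)=-q^nF(0)$.
\end{proof}

We shall use the following model. Let $k\ge2$, $K=\F_{q^k}$ and $L=\F_{q^{2k}}$. For $x\in L$ put $\bar x=x^{q^k}$ and $N(x)=x\bar x$, and let $\Tr$ be the trace from $K$ to $\F_q$. The quadratic form
\[
g_0(x)=\Tr(N(x))
\]
on $L$ has the non-degenerate polar form $B_0(x,x')=\Tr(x\bar x'+\bar xx')$. It has $(q^{k-1}-1)(q^k+1)$ non-zero singular vectors, so it is elliptic. For $t\in K$ define $\varphi_t(x)=\psi(\Tr(tN(x)))$.

\begin{lemma}\label{gauss}
If $t\in K\setminus\{0\}$, then $\widehat{\varphi_t}=-\varphi_{-1/t}$.
\end{lemma}
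\begin{proof}
We have $tN(x)+x\bar x'+\bar xx'=tN(x+x'/t)-N(x')/t$. Every non-zero element of $K$ is the norm of $q^k+1$ elements of $L$, so $\sum_x\varphi_t(x)=1-(q^k+1)=-q^k$. The claim follows.
\end{proof}

Now let $Y$ be a vector space of dimension $d\geq1$ over $\F_q$, with dual space $Y^*$, and set
\begin{equation}\label{model}
V=L\oplus Y\oplus Y^*,\qquad g(x,y,z)=g_0(x)+z(y).
\end{equation}
This is an elliptic form with $n=k+d$. Its polar form is $B_0(x,x')+z(y')+z'(y)$.

\begin{lemma}\label{mixed}
Let $G_{y,w}$, for $y,w\in Y$, be functions on $L$ such that
\begin{equation}\label{symmetry}
\widehat{G_{w,-y}}=-G_{y,w}\qquad\mbox{for all }y,w\in Y.
\end{equation}
Then $F(x,y,z)=\sum_{w\in Y}G_{y,w}(x)\,\psi(z(w))$ satisfies $\widehat F=-F$.
\end{lemma}
\begin{proof}
By definition,
\[
\widehat F(x',y',z')=q^{-k-d}\sum_{x,y,w}G_{y,w}(x)\,\psi\big(B_0(x,x')+z'(y)\big)\sum_{z\in Y^*}\psi(z(w+y')).
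\]
The inner sum is $q^d$ if $w=-y'$, and $0$ otherwise. Therefore
\[
\widehat F(x',y',z')=\sum_y\widehat{G_{y,-y'}}(x')\,\psi(z'(y))=-\sum_yG_{y',y}(x')\,\psi(z'(y))=-F(x',y',z').\qedhere
\]
\end{proof}

\subsection{Some auxiliary partitions and alternating forms}

A \emph{partition} of a vector space is a set of non-zero subspaces such that every non-zero vector lies in exactly one of them. The next lemma is well known, see \cite{Beu}.

\begin{lemma}\label{partition}
Let $\F$ be a finite field.
\begin{itemize}
\item[i)] If $a\ge s\ge1$, then $\F^{a+s}$ has a partition into one subspace of dimension $a$ and $|\F|^a$ subspaces of dimension $s$.
\item[ii)] If $d=s_1+\dots+s_t$ with positive integers $s_i$, then $\F^d$ has a partition whose members have dimensions in $\{s_1,\dots,s_t\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be the extension of $\F$ of degree $a$, and let $U$ be an $s$-dimensional subspace of $M$. Then $M\oplus U$ is partitioned by $M\oplus0$ and the subspaces $\{(cu,u)\mid u\in U\}$, $c\in M$. For ii), arrange that $s_1\ge\dots\ge s_t$ and apply i) repeatedly.
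\end{proof}

For an integer $e\ge2$ let
\[
\cD_e=\{e\}\cup\{s\mid s\mbox{ even},\ e\le s\le2e\}.
\]
We call an integer $d\ge0$ \emph{$e$-admissible} if it is a sum, possibly empty, of elements of $\cD_e$. The forms in the second part of the following lemma are classical, compare \cite{DG}.

\begin{lemma}\label{forms}
The following hold.
\begin{itemize}
\item[i)] Every even $d\ge e$ is $e$-admissible. If $e$ is odd, so is every odd $d\ge2e+1$.
\item[ii)] Let $S$ be a vector space over $\F_q$ of dimension $s\in\cD_e$. There is an $(s-e)$-dimensional space of alternating bilinear forms on $S$ whose non-zero members are non-degenerate.
\end{itemize}
\end{lemma}
\begin{proof}
An even $d$ with $e\le d\le2e$ lies in $\cD_e$. From an even $d>2e$ subtract whichever of $e$ and $e+1$ is even. The result is even and larger than $e$, so induction applies. If $e$ is odd and $d\ge2e+1$ is odd, then $d-e$ is even and larger than $e$. This proves i).

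Statement ii) is trivial for $s=e$. For $s$ even, identify $S$ with $(\F_{q^{s/2}})^2$. The traces to $\F_q$ of the forms $c(u_1v_2-u_2v_1)$, $c\in\F_{q^{s/2}}$, make up a space of dimension $s/2$ of alternating forms, whose non-zero members are non-degenerate. Finally $s-e\le s/2$.
\end{proof}

\subsection{The construction}

We work in the space \eqref{model}. Let $S$ be a subspace of $Y$ of dimension $s$, with $1\le s\le k$. Choose an injective $\F_q$-linear map $\kappa:S\to K$. Choose also a set $\cA$ of alternating bilinear forms on $S$ such that the difference of any two distinct members is non-degenerate. Let $\Gamma(S,\kappa,\cA)$ be the set of vectors $(x,y,z)$, with $y\in S\setminus\{0\}$, for which there is an $A\in\cA$ such that
\begin{equation}\label{sheet}
z(w)+\Tr\left(N(x)\frac{\kappa(w)}{\kappa(y)}\right)+A(y,w)=0\qquad\mbox{for all }w\in S.
\end{equation}
We call this set a \emph{sheet over $S$}, and we call $|\cA|\,q^{-s}$ its \emph{density}.

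Putting $w=y$ in \eqref{sheet} gives $g(x,y,z)=0$, so a sheet consists of singular vectors. It is closed under multiplication by non-zero scalars $\lambda\in\F_q$, because replacing $(x,y,z)$ by $\lambda(x,y,z)$ multiplies the left-hand side of \eqref{sheet} by $\lambda$.

\begin{theorem}\label{lifting}
Let $C_0\subset L$ be the cone of an $m_0$-ovoid of $\cQ^-(2k-1,q)$, possibly trivial, and let $\mu_0=m_0(q-1)+1$. Let $\cS$ be a partition of $Y$ into subspaces of dimension at most $k$. For every $S\in\cS$ let $\Gamma_S$ be a sheet over $S$ of density $\rho=\mu_0q^{-k}$. Then
\[
C=\{(x,0,z)\mid x\in C_0,\ z\in Y^*\}\ \cup\ \bigcup_{S\in\cS}\Gamma_S
\]
is the cone of an $m$-ovoid of $\cQ^-(2(k+d)-1,q)$, where $m(q-1)+1=\mu_0q^d$.
\end{theorem}
\begin{proof}
The set $C$ is the cone of a set of points of the quadric. Write $\Gamma_S=\Gamma(S,\kappa_S,\cA_S)$. For non-zero $y,w\in Y$ define the following functions on $L$:
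\[
G_{0,0}=\one_{C_0}-\mu_0\delta,\qquad G_{0,w}=-\mu_0\delta,\qquad G_{y,0}=\rho,
\]
\[
G_{y,w}=
\begin{cases}
\displaystyle\frac1{|S|}\sum_{A\in\cA_S}\psi(A(y,w))\,\varphi_{\kappa_S(w)/\kappa_S(y)}&\mbox{if $y$ and $w$ lie in the same }S\in\cS,\\[2mm]
0&\mbox{otherwise.}
\end{cases}
\]
Let $F(x,y,z)=\sum_wG_{y,w}(x)\psi(z(w))$. We first show that $F=\one_C-\mu_0q^d\delta$. For $y=0$ we have
\[
F(x,0,z)=\one_{C_0}(x)-\mu_0\delta(x)\sum_{w\in Y}\psi(z(w))=\one_{C_0}(x)-\mu_0q^d\delta(x)\delta(z),
\]
as required. Next let $y\in S\setminus\{0\}$ with $S\in\cS$. For $A\in\cA_S$ let $\theta_A(w)$ denote the left-hand side of \eqref{sheet}, which is a linear form on $S$. Since $\rho=|\cA_S|/|S|$,
\[
F(x,y,z)=\sum_{A\in\cA_S}\frac1{|S|}\sum_{w\in S}\psi(\theta_A(w)).
\]
This is the number of $A\in\cA_S$ with $\theta_A=0$. If $A\ne A'$, then $\theta_A-\theta_{A'}=(A-A')(y,\cdot)$ is non-zero. So the number is $1$ if $(x,y,z)\in\Gamma_S$, and $0$ otherwise.

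We now verify \eqref{symmetry}. For $y=w=0$ it is Lemma~\ref{criterion}, applied to $C_0$. If exactly one of $y$, $w$ is zero, it reads
\[
\widehat{G_{0,-y}}=-\mu_0q^{-k}=-G_{y,0},\qquad\widehat{G_{w,0}}=\rho q^k\delta=-G_{0,w}.
\]
If $y$ and $w$ are non-zero and lie in different members of $\cS$, both sides vanish. Suppose that they are non-zero and lie in the same member $S$, and put $t=\kappa_S(w)/\kappa_S(y)$. Then $\kappa_S(-y)/\kappa_S(w)=-1/t$, and $A(w,-y)=A(y,w)$ since $A$ is alternating. By Lemma~\ref{gauss},
\[
\widehat{G_{w,-y}}=\frac1{|S|}\sum_{A\in\cA_S}\psi(A(y,w))\,\widehat{\varphi_{-1/t}}=-\frac1{|S|}\sum_{A\in\cA_S}\psi(A(y,w))\,\varphi_t=-G_{y,w}.
\]
Lemma~\ref{mixed} gives $\widehat F=-F$, and Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{lemma}\label{many}
Let $e\ge2$, and let $S$ be a subspace of $Y$ of dimension $s\in\cD_e$ with $s\le k$. There are at least $q$ distinct sheets over $S$ of density $q^{-e}$.
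\end{lemma}
\begin{proof}
Fix $\kappa$, and let $\cA$ be as in Lemma~\ref{forms} ii). For every alternating form $A_0$ on $S$, the set $\Gamma(S,\kappa,A_0+\cA)$ is a sheet of density $q^{-e}$. Fix $y\in S\setminus\{0\}$. This sheet contains $(0,y,z)$ if and only if the restriction of $-z$ to $S$ lies in
\[
A_0(y,\cdot)+\{A(y,\cdot)\mid A\in\cA\},
\]
which is a coset of a space of dimension $s-e$. As $A_0$ varies, $A_0(y,\cdot)$ runs through all $q^{s-1}$ linear forms on $S$ that vanish at $y$. Hence $q^{e-1}$ different cosets occur.
\end{proof}

\subsection{The elliptic quadrics}

\begin{theorem}\label{elliptic}
Let $e\ge2$ and $n=2e+d$, where $d$ is $e$-admissible. Then $\cQ^-(2n-1,q)$ has a $\frac{q^{n-e}-1}{q-1}$-ovoid. If $n\ge4e$, it has at least $q^{q^{n-4e}}$ of them.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{lifting} twice. First take $k=e$ and the empty $0$-ovoid, so that $\mu_0=1$ and $\rho=q^{-e}$. Let $Y$ have dimension $e$, let $\cS=\{Y\}$ and use a sheet with $\cA=\{0\}$. This gives an $m_0$-ovoid of $\cQ^-(4e-1,q)$ with $m_0(q-1)+1=q^e$, which settles the case $d=0$.

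Let $d>0$. Elliptic forms of the same dimension are isometric, so we may regard the cone of this $m_0$-ovoid as a subset $C_0$ of $L$, now with $k=2e$. Again $\rho=q^e/q^{2e}=q^{-e}$. Let $Y$ have dimension $d$. By Lemma~\ref{partition} it has a partition $\cS$ with dimensions in $\cD_e$, and these dimensions are at most $k$. By Lemma~\ref{many} there are at least $q$ choices for each sheet $\Gamma_S$. Every choice gives an $m$-ovoid with $m(q-1)+1=q^{e+d}=q^{n-e}$. The sheet $\Gamma_S$ is the part of $C$ with $y\in S\setminus\{0\}$, so different choices give different $m$-ovoids. Finally, if $d\ge2e$, then
\[
|\cS|\ge\frac{q^d-1}{q^{2e}-1}\ge q^{d-2e}=q^{n-4e}.\qedhere
\]
\end{proof}

\begin{cor}\label{iff}
Let $e\ge2$ and $n\ge4e$. Then $\cQ^-(2n-1,q)$ has a $\frac{q^{n-e}-1}{q-1}$-ovoid if and only if $n$ is even or $e$ is odd.
\end{cor}
\begin{proof}
If $n$ is even or $e$ is odd, then $n-2e$ is $e$-admissible by Lemma~\ref{forms}. Suppose that $n$ is odd and $e$ is even. By \cite[Theorem 1.1]{GMP}, an $m$-ovoid of an elliptic quadric of even rank satisfies $m^2\equiv0\pmod{q+1}$ if $q$ is even, and $m^2+\frac{q+1}2m\equiv0\pmod{q+1}$ if $q$ is odd. As $n-e$ is odd, $\frac{q^{n-e}-1}{q-1}\equiv1\pmod{q+1}$, and neither congruence holds.
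\end{proof}

\subsection{The Hermitian varieties}

Let $n$ be odd and let $h$ be a non-degenerate Hermitian form on $\F_{q^2}^n$. Then $v\mapsto h(v,v)$ is an elliptic quadratic form over $\F_q$. The generators of $\cH(n-1,q^2)$ have dimension $n-1$ over $\F_q$, so they are generators of the associated quadric. Suppose that the cone of an $m$-ovoid of this quadric is \emph{$\F_{q^2}$-invariant}, that is, closed under multiplication by $\F_{q^2}$. Then it is also the cone of an $\frac m{q+1}$-ovoid of $\cH(n-1,q^2)$. It therefore suffices to carry out the construction in an $\F_{q^2}$-invariant way.

Let $k$ be odd. Then $\bar\lambda=\lambda^q$ for $\lambda\in\F_{q^2}\subset L$, and $g_0(x)=h_0(x,x)$, where $h_0(x,x')$ is the trace of $x\bar x'$ from $L$ to $\F_{q^2}$. Let $Y=\F_{q^2}^D$, so that $d=2D$. Identify $Y^*$ with $\F_{q^2}^D$ by means of
\[
z(w)=\sum_{i=1}^D(z_iw_i^q+z_i^qw_i).
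\]
Now the space $V$ in \eqref{model} is a vector space of dimension $n=k+2D$ over $\F_{q^2}$, and $g(v)=h(v,v)$ for a non-degenerate Hermitian form $h$.

\begin{lemma}\label{transport}
If $\Gamma$ is a sheet over $S$ and $\lambda\in\F_{q^2}^*$, then $\lambda\Gamma$ is a sheet over $\lambda S$ of the same density.
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma(S,\kappa,\cA)$. Define $\kappa'(\lambda w)=\kappa(w)$ and $A'(\lambda y,\lambda w)=\lambda^{q+1}A(y,w)$, for $y,w\in S$ and $A\in\cA$. We have $(\lambda z)(\lambda w)=\lambda^{q+1}z(w)$ and $N(\lambda x)=\lambda^{q+1}N(x)$, with $\lambda^{q+1}\in\F_q^*$. So replacing $x,y,z,w,\kappa,A$ by $\lambda x,\lambda y,\lambda z,\lambda w,\kappa',A'$ multiplies the left-hand side of \eqref{sheet} by $\lambda^{q+1}$. Hence $\lambda\Gamma=\Gamma(\lambda S,\kappa',\{A'\mid A\in\cA\})$.
\end{proof}

\begin{lemma}\label{baer}
Let $D>0$ be a sum of odd $e$-admissible integers. Then $\F_{q^2}^D$ has a partition $\cS$ into $\F_q$-subspaces, with dimensions in $\cD_e$, on which $\F_{q^2}^*/\F_q^*$ acts semiregularly. If $D=e$, all members can be taken of dimension $e$.
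\end{lemma}
\begin{proof}
By Lemma~\ref{partition} ii), applied over $\F_{q^2}$, it suffices to treat the case in which $D$ itself is odd and $e$-admissible. Identify the space with $\F_{q^{2D}}$ and consider its partition into the subspaces $c\,\F_{q^D}$, $c\ne0$. Since $\F_{q^2}\cap\F_{q^D}=\F_q$, the group $\F_{q^2}^*/\F_q^*$ permutes these subspaces semiregularly. This proves the case $D=e$. In general, choose one subspace from each orbit and partition it into $\F_q$-subspaces with dimensions in $\cD_e$, using Lemma~\ref{partition} ii). Let $\cS$ consist of all images of these parts under $\F_{q^2}^*$.
\end{proof}

\begin{theorem}\label{hermitian}
Let $e\ge3$ be odd and let $n=3e+2D$, where $D$ is a sum, possibly empty, of odd $e$-admissible integers. This includes every odd $n\ge9e$. Then $\cH(n-1,q^2)$ has a $\frac{q^{n-e}-1}{q^2-1}$-ovoid. If $n\ge5e+2$, it has at least $q^{q^{n-5e-2}}$ of them.
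\end{theorem}
\begin{proof}
Suppose that in Theorem~\ref{lifting} the cone $C_0$ is $\F_{q^2}$-invariant, $\rho=q^{-e}$, and $\cS$ is as in Lemma~\ref{baer}, with members of dimension at most $k$. For one member $S$ of each orbit on $\cS$, choose a sheet $\Gamma_S$ of density $\rho$ and put $\Gamma_{\lambda S}=\lambda\Gamma_S$. This is well defined, because the stabiliser of $S$ is $\F_q^*$, which preserves $\Gamma_S$. By Lemma~\ref{transport} all these sets are sheets of density $\rho$, and the resulting cone $C$ is $\F_{q^2}$-invariant.

First do this with $k=e$, $C_0=\{0\}$ and $Y=\F_{q^2}^e$, partitioned into $\F_q$-subspaces of dimension $e$. We obtain an invariant cone in a Hermitian space of dimension $3e$, with $m(q-1)+1=q^{2e}$. This settles the case $D=0$.

Let $D>0$. Non-degenerate Hermitian forms of the same dimension are isometric, so we may take the cone just obtained as $C_0\subset L$, with $k=3e$. Then $\rho=q^{2e}/q^{3e}=q^{-e}$. Repeating the procedure with $Y=\F_{q^2}^D$ gives an invariant cone with $m(q-1)+1=q^{2e+2D}=q^{n-e}$, as required.

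If $n\ge5e+2$, the number of orbits on $\cS$ is at least
\[
\frac{q^{2D}-1}{(q^{2e}-1)(q+1)}\ge q^{2D-2e-2}=q^{n-5e-2},
\]
and Lemma~\ref{many} gives at least $q$ choices for each orbit.

Finally, if $n\ge9e$ is odd, then $D\ge3e$. If $D$ is odd, it is $e$-admissible by Lemma~\ref{forms}. If $D$ is even, it is the sum of $e$ and the odd $e$-admissible integer $D-e\ge2e+1$.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be any prime power.
\begin{itemize}
\item[i)] $\cQ^-(2r+1,q)$ has a non-trivial $m$-ovoid for every $r\ge3$ with $r\notin\{4,6,10\}$.
\item[ii)] $\cH(2r,q^2)$ has a non-trivial $m$-ovoid for $r\in\{4,7\}$ and for every $r\ge10$.
\item[iii)] Every finite classical polar space of rank at least $11$ has a non-trivial $m$-ovoid.
\end{itemize}
\end{theorem}
\begin{proof}
The $m$-ovoids of Theorems~\ref{elliptic} and~\ref{hermitian} are non-trivial, since $2\le e<n$.

For i), let $n=r+1$. If $n\ge4$ is even, apply Theorem~\ref{elliptic} with $e=2$. If $n=9$, or $n\ge13$ is odd, apply it with $e=3$.

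For ii), let $n=2r+1$. Theorem~\ref{hermitian} with $e=3$ covers every odd $n\ge27$. With $D=0$, $3$, $3+3$ and $7$ it also covers $n=9$, $15$, $21$ and $23$. The case $n=25$ is given by $e=D=5$.

For iii), it remains to recall the known examples in the other four families. Each of $\cQ^+(2r-1,q)$, $\cQ(2r,q)$ and $\cH(2r-1,q^2)$ has a non-degenerate hyperplane section of rank $r-1$. Such a section meets every generator in a hyperplane of that generator, so it is a non-trivial $m$-ovoid. In the symplectic space $\cW(2r-1,q)$, field reduction \cite{Kelly} produces a non-trivial $m$-ovoid from the points of $\cH(r-1,q^2)$ when $r$ is odd. When $r$ is even, it produces one from any non-trivial $m$-ovoid of $\cW(3,q^{r/2})$. The latter space has an ovoid if $q$ is even, and a $2$-ovoid if $q$ is odd \cite{BLP}.
\end{proof}

\section{The known examples and the question of equivalence}\label{SecKnown}

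We recall the two constructions of non-trivial $m$-ovoids in our polar spaces that are obtained by field reduction, see \cite{Kelly} and \cite[Section 1]{GMP}.

\paragraph*{Polar spaces over an extension field}
Let $e$ be a divisor of $n$ with $1<e<n$. The points of $\cQ^-(2n/e-1,q^e)$ give a $\frac{q^{n-e}-1}{q-1}$-ovoid of $\cQ^-(2n-1,q)$. If $n$ is odd, the points of $\cH(n/e-1,q^{2e})$ give a $\frac{q^{n-e}-1}{q^2-1}$-ovoid of $\cH(n-1,q^2)$, and hence an $m$-ovoid of the quadric. For fixed $n$, $q$ and $e$, the examples in a given projective space are all projectively equivalent.

\paragraph*{Hemisystems}
If $q$ is odd and $n=3e$, a hemisystem of $\cQ^-(5,q^e)$ gives a $\frac{q^{2e}-1}{2(q-1)}$-ovoid of $\cQ^-(2n-1,q)$.

\medskip
Neither construction applies if $n\ge5$ is prime. If $n$ is composite, the first one yields a single equivalence class for each $e$, while the second one and the complements of both have values of $m$ different from ours modulo the characteristic. Now the collineation groups of $\PG(2n-1,q)$ and $\PG(n-1,q^2)$ both have order less than $q^{5n^2}$. Taking $e=3$ in Theorems~\ref{elliptic} and~\ref{hermitian}, we get the following.

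\begin{cor}\label{count}
For $n\ge12$, the quadric $\cQ^-(2n-1,q)$ has at least $q^{q^{n-12}-5n^2}$ pairwise inequivalent $\frac{q^{n-3}-1}{q-1}$-ovoids. For odd $n\ge27$, the variety $\cH(n-1,q^2)$ has at least $q^{q^{n-17}-5n^2}$ pairwise inequivalent $\frac{q^{n-3}-1}{q^2-1}$-ovoids.
\end{cor}

In the elliptic case we can also exclude field reduction from any $m$-ovoid, known or not. The cone of an $m$-ovoid obtained by field reduction is invariant under some $J\in\GL(2n,q)$ whose minimal polynomial is irreducible of degree at least $2$.

\begin{prop}\label{noreduction}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $q$, the quadric $\cQ^-(2n-1,q)$ has a $\frac{q^{n-3}-1}{q-1}$-ovoid whose cone is invariant under no such $J$.
\end{prop}
\begin{proof}
Let $n\ge19$, and follow the proof of Theorem~\ref{elliptic} with $e=3$ and $d=n-6$. The integer $n-13$ is $3$-admissible and at least $6$. Applying Lemma~\ref{partition} i) with $s=3$ and then with $s=4$, we may choose $\cS$ with at least $M=q^{n-13}$ members of dimension $3$ and at least $M$ members of dimension $4$. For every $S\in\cS$, choose the form $A_0$ in the proof of Lemma~\ref{many} uniformly at random, independently for different $S$.

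Let $X_S$ be the set of singular vectors $(x,y,z)$ with $y\in S\setminus\{0\}$. For such a vector, the first two terms of \eqref{sheet} add up to a linear form on $S$ that vanishes at $y$. As $A_0(y,\cdot)$ is uniformly distributed over these forms, the vector lies in $C$ with probability $q^{-2}$. This event depends only on the choice made at $S$.

The set $X_S$ spans $U_S=L\oplus S\oplus Y^*$. Indeed, it contains $(0,y,z)$ whenever $y\in S\setminus\{0\}$ and $z(y)=0$. These vectors span $S\oplus Y^*$ since $\dim S\ge2$, and every $x\in L$ occurs in some vector of $X_S$.

Fix $J$, with irreducible minimal polynomial of degree $\ell\ge2$. Every $J$-invariant subspace has dimension divisible by $\ell$. If $U_S$ and $U_{S'}$ are $J$-invariant for distinct $S,S'\in\cS$, then so is their intersection $L\oplus Y^*$, and hence $\ell$ divides $\dim S$. As $\ell$ cannot divide both $3$ and $4$, there are at least $M-1$ members $S$ for which $U_S$ is not $J$-invariant. For each of them choose $v_S\in X_S$ with $Jv_S\notin U_S$. The $Y$-component of $Jv_S$ is non-zero and lies in a member $f(S)\ne S$ of $\cS$.

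The graph with edges $\{S,f(S)\}$ has at most one cycle in each component, so it is $3$-colourable. Hence there is a set $I$ of at least $(M-1)/3$ of these members with $f(I)\cap I=\emptyset$. Condition on the choices made outside $I$. This determines, for every $S\in I$, whether $Jv_S\in C$. The events ``$v_S\in C$ if and only if $Jv_S\in C$'', for $S\in I$, are then independent, and each has probability at most $1-q^{-2}$. There are at most $q^{4n^2}$ maps $J$, so $C$ is invariant under one of them with probability at most
\[
q^{4n^2}\exp\left(-\frac{q^{n-13}-1}{3q^2}\right).
\]
This tends to $0$ as $n\to\infty$, uniformly in $q$.
\end{proof}

\section{Concluding remarks}\label{SecRemarks}

Theorem~\ref{main} does not decide the existence of non-trivial $m$-ovoids in $\cQ^-(2r+1,q)$ for $r\in\{4,6,10\}$, or in $\cH(2r,q^2)$ for $r\in\{2,3,5,6,8,9\}$. The ranks $8$ and $9$ of the Hermitian family would follow from the proof of Theorem~\ref{hermitian} if the conclusion of Lemma~\ref{baer} held for $e=3$ and $D=4,5$.

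We also do not determine all possible values of $m$. A non-empty $m$-ovoid of $\cQ^-(2n-1,q)$ satisfies $m\ge(\sqrt{4q^n+9}-3)/(2q-2)$ by \cite{BKLP}, and for even $n$ field reduction attains this order of magnitude. For every $n\ge12$, Corollary~\ref{iff}, applied with the largest odd $e\le n/4$, gives an example with $m<q^{3n/4+2}$. It would be interesting to know the true exponent for prime $n$.

\end{document}
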